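\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
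\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\cyc}[1]{M^{\circledcirc #1}}

\begin{document}
\begin{center}\LARGE Derived Witt vectors with coefficients\\ and the homotopy type of TR
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dotto, Krause, Nikolaus and Patchkoria showed that $\pi_0$ of the truncated $p$-typical $\TR$ of a ring with coefficients in a bimodule is a group of Witt vectors. We extend their theorem to all homotopy groups and all truncation sets. For a ring $R$, a bimodule $M$ and a truncation set $S$ we build a simplicial set out of free products of groups of truncated power series, and we prove that it is equivalent to $\Omega^\infty\TR_S(R;M)$. The proof rests on a colimit formula for the relative $K$-theory of a split nilpotent extension, and on a description of $\TR_S(R;M)$, valid for connective ring spectra, as the fibre of an assembly map for truncated tensor algebras. As an application, we show that the comparison map from $\pi_0\TR_S$ to the Witt vectors is bijective for all connective bimodules if and only if $S$ is finite.
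\end{abstract}

\tableofcontents

\section*{Introduction}
\phantomsection\addcontentsline{toc}{section}{Introduction}

In \cite{DKNP1}, Dotto, Krause, Nikolaus and Patchkoria associate to a ring $R$, an $R$-bimodule $M$ and a truncation set $S$ an abelian group of Witt vectors $W_S(R;M)$. It is a quotient of the group of power series $1+x_1t+x_2t^2+\cdots$ with $x_n\in M^{\otimes_Rn}$, in which $1-rxt$ is identified with $1-xrt$. The main theorem of their sequel \cite[Theorem 2.5]{DKNP2} is a natural monoidal isomorphism
\begin{equation}\label{eq:DKNP}
W_{\langle p^n\rangle}(\pi_0R;\pi_0M)\cong\pi_0\TR_{\langle p^n\rangle}(R;M)
\end{equation}
for connective $R$ and $M$, where $\langle p^n\rangle=\{1,p,\dots,p^n\}$ and $\TR$ is the topological restriction homology with coefficients of \cite{LM1,KMN}. The case $M=R$ is due to Hesselholt--Madsen \cite{HM} and Hesselholt \cite{H97}. The purpose of this paper is to extend \eqref{eq:DKNP} to every homotopy group and every truncation set. We do this by reading the relation $1-rxt\sim 1-xrt$ as a colimit of groups, and then deriving the colimit.

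Fix an integer $m\geq1$ and a rectangular matrix $a$ over $R$. Consider the polynomials $x=x_1t+\dots+x_mt^m$, where $x_n$ is a matrix over $M^{\otimes_Rn}$ whose shape is transposed to that of $a$. They form a nilpotent group $G(a)$ under the product
\[
x\ast y=x+y-xay \pmod{t^{m+1}},
\]
and both $x\mapsto 1-ax$ and $x\mapsto 1-xa$ are homomorphisms. We let $a$ vary in a twisted arrow category, and we allow the matrices to be graded by a finite set $U$ with a permutation. This yields a functor $G$ from a category $\cJ$ to groups, and hence a simplicial group whose $k$-simplices are the free product
\[
\G_k=\mathop{\ast}_{j_0\to\dots\to j_k}G(j_0).
\]
The gradings $U$ which have no orbit of cardinality in $S$ span a simplicial subgroup, and we call the simplicial set of its cosets $\W^m_S(R;M)$. If $M$ is not flat we first resolve $(R;M)$. The \emph{derived Witt vectors} $\W_S(R;M)$ are the limit over $m$ (see Definition \ref{def:W}). Our main result, proved in \S\ref{sec:main}, is the following.

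\begin{theoremA}\label{thmA}
For every ring $R$, every $R$-bimodule $M$ and every truncation set $S$ there is a natural equivalence of pointed spaces
\[
\W_S(R;M)\simeq\Omega^\infty\TR_S(R;M).
\]
In particular $\pi_i\W_S(R;M)\cong\pi_i\TR_S(R;M)$ for all $i\geq0$. If $S$ is finite, the same holds for $\W^m_S(R;M)$ as soon as $m\geq\max S$.
\end{theoremA}

The left-hand side is large, but it is purely algebraic: its definition involves no spectra, stabilisation, group completion or plus construction. Let us compare this with earlier extensions of \eqref{eq:DKNP}. For $R=\Sph$, Read \cite{Read} replaces $C_{p^n}$ by any finite group, still in degree zero. In higher degrees, Hesselholt \cite{H96} computes $\TR$ of smooth algebras over a perfect field of characteristic $p$, and Mao \cite{Mao} identifies the untruncated $p$-typical $\TR$ of an associative $\F_p$-algebra with Kaledin's Hochschild--Witt homology \cite{Kal}. These results are confined to characteristic $p$. For arbitrary rings and bimodules, the closest precedent we know is the theorem of Pirashvili and Waldhausen \cite{PW} that $\THH(R;M)=\TR_{\{1\}}(R;M)$ is Mac Lane homology. Theorem \ref{thmA} is a non-abelian analogue of their theorem.

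The proof has two halves, which meet in algebraic $K$-theory. The first concerns an additive category $\cB=\cA\oplus\cI$ which is a split extension of an idempotent complete category $\cA$ by a nilpotent ideal. The groups $G(a)$ make sense for all morphisms $a$ of $\cA$, and they form a functor on the twisted arrow category $\Tw(\cA)$. In \S\ref{sec:K} we prove:

\begin{theoremA}\label{thmB}
There is a natural equivalence
\[
\hocolim_{a\in\Tw(\cA)}BG(a)\simeq\Omega^\infty\fib\big(K(\cB)\to K(\cA)\big).
\]
\end{theoremA}

The main input is Scorichenko's theorem on homology with polynomial coefficients (see \cite{FP,Dj1}). Djament has applied the same circle of ideas to the homology of congruence groups \cite{Dj2}. For square-zero ideals, Theorem \ref{thmB} is an unstable form of the Dundas--McCarthy theorem \cite{DM}, see Example \ref{ex:DM}.

The second half holds under the hypotheses of \eqref{eq:DKNP}. Let $T_m=\bigvee_{n=0}^mM^{\wedge_Rn}$ be the truncated tensor algebra. Every finite set $U$ with a permutation determines a covering $T_m[U]\to T_m$, whose modules are the $U$-graded $T_m$-modules. We write $\Kt$ for $K$-theory relative to the part of weight zero, and $\cO_S$ for the category of those $U$ which have no orbit of cardinality in $S$.

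\begin{theoremA}\label{thmC}
For every connective ring spectrum $R$, connective $R$-bimodule $M$ and truncation set $S$ there is a natural equivalence of spectra
\[
\TR_S(R;M)\simeq\lim_m\fib\Big(\colim_{U\in\cO_S}\Kt(T_m[U])\longrightarrow\Kt(T_m)\Big),
\]
compatible with restriction in $S$. If $S$ is finite, the tower is constant for $m\geq\max S$.
\end{theoremA}

When $S$ consists of all positive integers the colimit vanishes. If moreover $M=R$, this is the description of $\TR$ by curves on $K$-theory due to Hesselholt \cite{H96}, Betley--Schlichtkrull \cite{BS} and McCandless \cite{McC}, and our proof follows their strategy. A formula in terms of $\TC$, for any $S$ but without coefficients, is \cite[Theorem B]{KMN}. The $K$-theory of untruncated tensor algebras has been related to $\TR$ through Goodwillie calculus, by Lindenstrauss and McCarthy \cite{LM2} for connected $M$, and more recently by He \cite{He}. The main new feature of Theorem \ref{thmC} is the assembly map. It extracts each finite truncation, such as $\TR_{\langle p^n\rangle}(R;M)$, from a single stage of the tower.

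In \S\ref{sec:finite} and \S\ref{sec:infinite} we return to degree zero and determine for which truncation sets \eqref{eq:DKNP} holds. Put $S_N=S\cap\{1,\dots,N\}$.

\begin{theoremA}\label{thmD}
For $R$, $M$ and $S$ as in Theorem \ref{thmC} there is a natural exact sequence
\[
0\longrightarrow{\lim_N}^1\,\pi_1\TR_{S_N}(R;M)\longrightarrow\pi_0\TR_S(R;M)\longrightarrow W_S(\pi_0R;\pi_0M)\longrightarrow0 .
\]
If $S$ is finite, the surjection is a monoidal isomorphism, which is \eqref{eq:DKNP} for $S=\langle p^n\rangle$. If $S$ is infinite, there is a countable discrete ring $R$ such that the left-hand term is non-zero for $M=R$.
\end{theoremA}

An isomorphism between $\pi_0\TR(R;M)$ and the big Witt vectors was announced in the introductions of \cite{DKNP1} and \cite{KMN}. By Theorem \ref{thmD} the comparison map is an isomorphism of pro-groups, but it need not be injective on the group $\pi_0\TR(R;M)$ itself.

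\section{The derived Witt vectors with coefficients}

A truncation set is a non-empty subset of $\N=\{1,2,\dots\}$ which is closed under taking divisors. Let $R$ be a ring and $M$ an $R$-bimodule, and let $\widehat S(R;M)$ be the multiplicative group of power series $1+x_1t+x_2t^2+\cdots$ with $x_n\in M^{\otimes_Rn}$. The group $W_S(R;M)$ is the quotient of $\widehat S(R;M)$ by the closed normal subgroup generated by the commutators and by the series
\[
(1-rxt)(1-xrt)^{-1}\qquad\text{and}\qquad 1-x_1\otimes\dots\otimes x_nt^n,
\]
for $r\in R$, $x,x_i\in M$ and $n\notin S$. We write $\cyc{n}=M^{\otimes_Rn}/[R,M^{\otimes_Rn}]$, with its action of $C_n$ by rotation. The pair $(R;M)$ is called free if $R$ is a free ring and $M$ is a free bimodule. In that case $\cyc{n}$ is a permutation module.

We use the following facts from \cite[\S1]{DKNP1}. The functor $W_S$ is lax symmetric monoidal, and $W_S=\lim_NW_{S_N}$. For $n\in S$ there are natural, additive and monoidal ghost maps $w_n\colon W_S(R;M)\to(\cyc{n})^{C_n}$ such that:
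\begin{enumerate}[label=(W\arabic*)]
\item $w_n(1-xt^d)$ is $\tr_{C_{n/d}}^{C_n}(x^{\otimes n/d})$ if $d$ divides $n$, and zero otherwise;
\item $w_n(1-fg)=w_n(1-gf)$ for all power series $f,g$, one of which has no constant term;
\item the $w_n$ are jointly injective if all the groups $(\cyc{n})_{C_n}$ are torsion-free.
\end{enumerate}

\subsection{The construction}

\begin{defn}\label{def:G}
A \emph{split nilpotent extension} $\cB=\cA\oplus\cI$ consists of a small additive category $\cB$, an idempotent complete additive subcategory $\cA$ with the same objects, and a nilpotent ideal $\cI$ such that $\cB(P,Q)=\cA(P,Q)\oplus\cI(P,Q)$ for all $P,Q$.

The objects of $\Tw(\cA)$ are the morphisms $a\colon P\to Q$ of $\cA$. A morphism from $a$ to $a'\colon P'\to Q'$ is a pair $(f\colon P\to P',\,g\colon Q'\to Q)$ in $\cA$ with $a=ga'f$. We define a functor $G$ from $\Tw(\cA)$ to groups by
\[
G(a)=\cI(Q,P),\qquad x\ast y=x+y-xay,\qquad G(f,g)(x)=fxg .
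\]
\end{defn}

The unit of $G(a)$ is $0$, and the inverse of $x$ is the finite sum $-(x+xax+xaxax+\cdots)$. The map $x\mapsto1-x$ identifies $G(1_P)$ with the group of automorphisms of $P$ in $\cB$ which are congruent to $1$ modulo $\cI$. Under this identification the two morphisms $1_P\leftarrow a\to1_Q$ given by $(1,a)$ and $(a,1)$ send $x$ to $1-xa$ and to $1-ax$. The colimit of $G$ therefore imposes the Witt vector relation.

Let $\cO$ be a skeleton of the category of finite sets $U$ with a permutation $\sigma$. For a truncation set $S$, let $\cO_S\subset\cO$ be the full subcategory of those $U$ which have no orbit of cardinality in $S$.

\begin{example}\label{ex:BU}
Given $(R;M)$, an integer $m\geq1$ and $U\in\cO$, we define a split nilpotent extension $\cB^m_U=\cA_U\oplus\cI^m_U$. An object is an integer $r\geq0$ together with a family $e=(e_u)_{u\in U}$ of pairwise orthogonal idempotent $r\times r$ matrices over $R$. A morphism $e\to e'$ is a polynomial $x_0+x_1t+\dots+x_mt^m$, where $x_n$ is an $r'\times r$ matrix over $M^{\otimes_Rn}$ with
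\[
x_n=\sum_{u\in U}e'_{\sigma^nu}\,x_n\,e_u .
\]
Composition is matrix multiplication modulo $t^{m+1}$, and the identity of $e$ is $\sum_ue_u$. The constant polynomials form $\cA_U$, which is equivalent to the category of $U$-graded finitely generated projective $R$-modules. Those without constant term form $\cI^m_U$. A map $\alpha\colon U\to U'$ sends $e$ to the family $(\sum_{\alpha(u)=v}e_u)_{v\in U'}$ and leaves morphisms unchanged. In this way $\cB_U^m$ is strictly functorial in $U$ and in $(R;M)$.
\end{example}

Let $\cJ$ be the Grothendieck construction of the functor $U\mapsto\Tw(\cA_U)$ on $\cO$. Its objects are pairs $(U,a)$, and a morphism to $(U',a')$ consists of maps $\alpha\colon U\to U'$ and $\alpha_*a\to a'$. Let $\cJ_S$ be the full subcategory on which $U\in\cO_S$. The functors $G$ of the extensions $\cB^m_U$ assemble to a functor $G$ on $\cJ$. We form the simplicial group
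\[
\G^m(R;M)_k=\mathop{\ast}_{j_0\to\dots\to j_k\text{ in }\cJ}G(j_0),
\]
whose simplicial operators act on the chains as in the nerve of $\cJ$, with $d_0$ also applying $G(j_0)\to G(j_1)$. The chains in $\cJ_S$ span a simplicial subgroup $\G^m_S(R;M)$.

A \emph{flat resolution} of $(R;M)$ is a simplicial bimodule $(R_\bullet;M_\bullet)$ with a weak equivalence to $(R;M)$, such that each $M_k$ is a flat right $R_k$-module. The comonad of the free-forgetful adjunction to pairs of sets provides a functorial one. If $M$ is flat as a right module, the constant simplicial object will do. For simplicial bimodules we form $\G^m$ and $\G^m_S$ degreewise and take the diagonal.

\begin{defn}\label{def:W}
The \emph{derived Witt vectors} of $(R;M)$ are the pointed simplicial sets
\[
\W^m_S(R;M)=\G^m(R_\bullet;M_\bullet)/\G^m_S(R_\bullet;M_\bullet),\qquad \W_S(R;M)=\lim_m\W^m_S(R;M),
\]
where $(R_\bullet;M_\bullet)$ is a flat resolution of $(R;M)$.
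\end{defn}

The proof of Theorem \ref{thmA} applies to every flat resolution, so the choice does not affect the homotopy type.

\subsection{The comparison with relative $K$-theory}\label{sec:K}

Let $\cB=\cA\oplus\cI$ be a split nilpotent extension. The $K$-theory of an additive category is the connective spectrum obtained by group completing its groupoid of isomorphisms under direct sum. We write $\Kt(\cB)$ for the fibre of $K(\cB)\to K(\cA)$, or equivalently for the cofibre of $K(\cA)\to K(\cB)$. Since $\cA$ and $\cB$ have the same isomorphism classes of objects, $\Kt(\cB)$ is $1$-connective.

For a functor $H$ from a category $\cC$ to groups, let $\cC\wr H$ be the Grothendieck construction. By Thomason's theorem its classifying space is $\hocolim_\cC BH$. Let $\cN\subset\Tw(\cA)$ be the full subcategory of identity morphisms. A morphism $P\to P'$ in $\cN$ is thus a pair $(f,g)$ with $gf=1_P$. The zero object is initial in both $\cN$ and $\Tw(\cA)$, so pointed and unpointed homotopy colimits over these categories agree. We begin with a version of Quillen's construction $\langle S,X\rangle$ from \cite{Grayson}.

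\begin{lemma}\label{lem:Quillen}
There is a natural equivalence $|\cN\wr G|\simeq\Omega^\infty\Kt(\cB)$.
\end{lemma}

\begin{proof}
Let $i\cA$ and $i\cB$ be the groupoids of isomorphisms. The bar construction $[k]\mapsto(i\cA)^k\times i\cB$ realises to the cofibre of $|i\cA|\to|i\cB|$ in $E_\infty$-monoids. This cofibre is connected, hence grouplike. Since group completion preserves cofibres, it is $\Omega^\infty\Kt(\cB)$.

The bar construction is also a Segal space. Its mapping space from $P$ to $P'$ is the groupoid of pairs $(C,\phi)$, with $C\in i\cA$ and $\phi\colon C\oplus P\to P'$ an isomorphism in $\cB$. This groupoid has no non-trivial automorphisms, so the Segal space has the same realisation as the ordinary category whose morphisms are the isomorphism classes of such pairs. Now $\phi$ factors uniquely as $y\bar\phi$, where $\bar\phi$ is an isomorphism in $\cA$ and $y\in G(1_{P'})$. As $\cA$ is idempotent complete, the class of $(C,\bar\phi)$ is the same as a morphism $(f,g)\colon P\to P'$ in $\cN$. Finally $\bar\phi(1_C\oplus(1-x))\bar\phi^{-1}=1-fxg$ for $x\in\cI(P,P)$, so that this category is $\cN\wr G$.
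\end{proof}

Let $\cZ$ be the additive category $\cA\times\cA^{op}$. A functor on $\cZ$ defines a coefficient system on $\Tw(\cA)$ through the functor $(a\colon P\to Q)\mapsto(P,Q)$. It is called polynomial if its $(d+1)$-st cross effect vanishes for some $d$. Polynomial functors are closed under composition and tensor products.

\begin{prop}[Scorichenko]\label{prop:Sco}
Let $\F$ be a field and $F$ a polynomial functor from $\cZ$ to $\F$-vector spaces. Then $H_*(\cN;F)\to H_*(\Tw(\cA);F)$ is an isomorphism.
\end{prop}

This is contained in \cite{Dj1}, see in particular \S5.2 there. We give a short proof in Appendix \ref{app}.

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemma \ref{lem:Quillen} we must show that $|\cN\wr G|\to|\Tw(\cA)\wr G|$ is an equivalence. Both categories are connected, and monoidal under direct sum. Their classifying spaces are therefore connected $H$-spaces, and it suffices to show that the map is an isomorphism on homology with coefficients in every field $\F$.

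Let $G_j$ be the functor $G$ of the extension $\cB/\cI^j$. Thus $G_1$ is trivial, and $G_j=G$ for large $j$. We prove by induction on $j$ that
\[
H_*(\cN\wr G_j;F)\longrightarrow H_*(\Tw(\cA)\wr G_j;F)
\]
is an isomorphism for all polynomial functors $F$ from $\cZ$ to $\F$-vector spaces. The case $j=1$ is Proposition \ref{prop:Sco}.

The kernel of the surjection $G_{j+1}(a)\to G_j(a)$ is $Z_j(P,Q)=(\cI^j/\cI^{j+1})(Q,P)$. If $x$ or $y$ lies in $\cI^j$ then $xay\in\cI^{j+1}$. Hence this kernel is central, and its group law is addition, independently of $a$. For $\cC=\cN$ or $\Tw(\cA)$, the functor $\cC\wr G_{j+1}\to\cC\wr G_j$ is cofibred, with fibres the groups $Z_j(P,Q)$. By centrality, the transport along a morphism depends only on its image in $\cZ$. We obtain spectral sequences
\[
E^2_{s,t}=H_s\big(\cC\wr G_j;H_t(Z_j;\F)\otimes F\big)\Longrightarrow H_{s+t}(\cC\wr G_{j+1};F),
\]
natural in $\cC$, whose coefficient systems are functors on $\cZ$. The functor $Z_j$ is biadditive, hence polynomial. By the K\"unneth formula, $H_t(-;\F)$ is a polynomial functor on abelian groups. So $H_t(Z_j;\F)\otimes F$ is polynomial, and by the inductive hypothesis the map of spectral sequences is an isomorphism on $E^2$. This completes the induction, and we conclude by taking $F$ constant.
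\end{proof}

\begin{example}\label{ex:DM}
For the square-zero extension $R\oplus M$, the group $G(a)$ is the abelian group $\mathrm{Hom}_R(Q,P\otimes_RM)$. Theorem \ref{thmB} then says that $\Omega^\infty\Kt(R\oplus M)$ is the homotopy coend of the spaces $B\,\mathrm{Hom}_R(P,P\otimes_RM)$ over the finitely generated projective modules. This is the analogue for additive categories of the unstable $\THH$ of \cite{HNS}. The coend of the corresponding Eilenberg--Mac Lane spectra is $\Sigma\THH(R;M)$ by \cite{PW}, which by \cite{DM} is the linearisation of $\Kt(R\oplus M)$.
\end{example}

\section{Derived Witt vectors and TR}

From now on $R$ is a connective ring spectrum and $M$ a connective bimodule, unless we say otherwise. The spectra $Y_n=\THH(R;M^{\wedge_Rn})$ form a polygonic spectrum \cite[Theorem D]{KMN}. That is, $Y_n$ has a $C_n$-action, and the Tate diagonal induces equivariant maps $\varphi_p\colon Y_n\to Y_{pn}^{tC_p}$. By \cite[Proposition 2.10]{KMN},
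\begin{equation}\label{eq:TR}
\TR_S(R;M)=\fib\Big(\prod_{n\in S}Y_n^{hC_n}\xrightarrow{\ \varphi-\can\ }\prod_p\prod_{pn\in S}(Y_{pn}^{tC_p})^{hC_n}\Big).
\end{equation}
In particular $\TR_S=\lim_N\TR_{S_N}$. The functor $\TR_S$ and its projections to the $Y_n$ are lax symmetric monoidal. For $M=R$ the polygonic spectrum is the constant one on the cyclotomic spectrum $\THH(R)$. We denote the circle group by $\T$, and induction from $C_n$ to $\T$ by $\Ind_n$.

\subsection{Topological cyclic homology and weights}

We first collect some standard facts on graded cyclotomic spectra (compare \cite[Appendix A]{AMMN}), in the form in which we need them.

\begin{defn}
A \emph{weighted cyclotomic spectrum} $X$ consists of connective spectra with $\T$-action $X(n)$ for $n\geq1$, and equivariant maps $\varphi_p\colon X(n)\to X(pn)^{tC_p}$ for all primes $p$. We require that each $X(n)$ is a retract of $\Ind_nY$ for some connective $Y$. We call $X$ \emph{$m$-bounded} if $\pi_iX(n)=0$ for $i<n/m-1$. For a truncation set $S$ we put
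\begin{equation}\label{eq:TC}
\TC_S(X)=\fib\Big(\prod_{n\in S}X(n)^{h\T}\xrightarrow{\ \varphi-\can\ }\prod_p\prod_{n\in S}(X(n)^{tC_p})^{h\T}\Big),
\end{equation}
where $\varphi$ maps the factor $n$ to the factors $(p,pn)$ with $pn\in S$.
\end{defn}

\begin{lemma}\label{lem:TC}
Let $X$ be a weighted cyclotomic spectrum.
\begin{enumerate}[label=(\roman*)]
\item For $N\in S$, the fibre of $\TC_{S_N}(X)\to\TC_{S_{N-1}}(X)$ is naturally equivalent to $\Sigma X(N)_{h\T}$. Here the target is zero if $N=1$.
\item If $X$ is $m$-bounded, then $\TC_\N(X)$ is the topological cyclic homology of the cyclotomic spectrum $\bigvee_nX(n)$.
\item Suppose that $X$ is, weight by weight, the colimit of a diagram of weighted cyclotomic spectra $X_i$ which are $m$-bounded for the same $m$. Then $\colim_i\TC_S(X_i)\simeq\TC_S(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), put $Z=X(N)$. The fibre in question is that of $\can\colon Z^{h\T}\to\prod_p(Z^{tC_p})^{h\T}$. By \cite[Lemma II.4.2]{NS} the target is the profinite completion of $Z^{t\T}$. By the norm sequence it is thus enough that $Z^{t\T}$ is profinitely complete. It is a retract of $(\Ind_NY)^{t\T}\simeq\Sigma Y^{tC_N}$, and $Y^{tC_N}\simeq\lim_i(\tau_{\leq i}Y)^{tC_N}$ by \cite[Lemma I.2.6]{NS}. The homotopy groups of each term of this limit are killed by a power of $N$, so the limit is complete.

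For (ii), the connectivity of $X(n)$ tends to infinity. The sum of the $X(n)$ is therefore also their product, and the same is true of the $X(n)_{hC_p}$. Hence $(-)^{h\T}$ and $(-)^{tC_p}$ take this sum to a product, and \eqref{eq:TC} becomes the formula for $\TC$ of \cite[Corollary 1.5]{NS}.

For finite $S$, part (iii) follows from (i) by induction. In general, (i) shows that the fibre of $\TC_S\to\TC_{S_N}$ on an $m$-bounded object has no homotopy below degree $N/m-1$. This bound is uniform in the diagram, and it tends to infinity with $N$.
\end{proof}

Let $T=T_\infty=\bigvee_{n\geq0}M^{\wedge_Rn}$ be the tensor algebra, graded by the weight $n$, and let $T_m$ be its quotient by the weights greater than $m$. For $U\in\cO$ and $0\leq m\leq\infty$, let $T_m[U]$ be the graded spectral category with set of objects $U$ and mapping spectra
\[
T_m[U](u,v)=\bigvee_{0\leq n\leq m,\ \sigma^nu=v}M^{\wedge_Rn},
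\]
composed by the multiplication of $T_m$. It is functorial in $U$, and it is $T_m$ when $U$ is a point. The cyclic bar construction of $T_m[U]$ splits according to total weight, and the Tate diagonal multiplies weights by $p$. We write $X^m_U(n)$ for the summand of $\THH(T_m[U])$ of weight $n\geq1$, and we omit $U$ when it is a point.

\begin{lemma}\label{lem:cover}
The spectra $X^m_U(n)$ form a weighted cyclotomic spectrum, which is $m$-bounded for $1\leq m<\infty$. The spectrum $\colim_{U\in\cO_S}X^m_U(n)$ is zero if $n\in S$, and it maps to $X^m(n)$ by an equivalence if $n\notin S$.
\end{lemma}

\begin{proof}
The spectrum $X^m_U(n)$ is the realisation of a cyclic spectrum whose $k$-simplices are, naturally in $U$,
\begin{equation}\label{eq:bar}
\{u\in U\mid\sigma^nu=u\}_+\wedge\bigvee_{\substack{n_0+\dots+n_k=n\\ 0\leq n_i\leq m}}M^{\wedge_Rn_0}\wedge\dots\wedge M^{\wedge_Rn_k}.
\end{equation}
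This is connective, and it vanishes if $(k+1)m<n$, which gives the connectivity bound. The tuples $(n_0,\dots,n_k)$ of non-negative integers with sum $n$ form a cyclic set whose realisation is equivalent to $\T/C_n$. Recording the tuple of each summand exhibits $X^m_U(n)$ as a retract of $X^m_U(n)\wedge(\T/C_n)_+\simeq\Ind_nX^m_U(n)$.

The first factor of \eqref{eq:bar} is the set of equivariant maps $\Z/n\to U$. If $n\in S$, then all divisors of $n$ are in $S$, and this set is empty for $U\in\cO_S$. If $n\notin S$, then $\Z/n$ is an object of $\cO_S$, and the homotopy colimit of a corepresentable functor is a point. The second claim follows by realisation.
\end{proof}

\subsection{TR and the $K$-theory of truncated tensor algebras}\label{sec:main}

The map of bimodules $(R;M)\to(T;T)$ induces a map of polygonic spectra, with components $Y_n\to\THH(T)$. Projecting to weight $n$ gives natural $C_n$-equivariant maps $j_n\colon Y_n\to X^\infty(n)$, together with natural equivariant homotopies $\varphi_pj_n\simeq j_{pn}^{tC_p}\varphi_p$. Concretely, $j_n$ includes the simplicial spectrum $[k]\mapsto(M\wedge R^{\wedge k})^{\wedge n}$ in the $n$-fold subdivision of the cyclic bar construction of $T$. The next lemma is the familiar calculation of $\THH$ of a tensor algebra.

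\begin{lemma}\label{lem:ind}
The map $\Ind_nY_n\to X^\infty(n)$ adjoint to $j_n$ is an equivalence.
\end{lemma}

\begin{proof}
Both sides preserve sifted colimits in $(R;M)$, and connective bimodules are generated under sifted colimits by the free ones. We may thus assume that $R=\Sph[\Pi]$ and $M=\Sph[\Pi\times B\times\Pi]$, where $\Pi$ is the free monoid on a set $A$ and $B$ is a set. Then $T$ is the spherical monoid ring of the free monoid on $A\amalg B$, and our map is obtained by applying $\Sigma^\infty_+$ to a $\T$-map of spaces.

The target space has one component for each cyclic word $\omega$ in $A\amalg B$ with exactly $n$ letters from $B$. If $\omega$ has length $l$ and group of rotational symmetries $C_\omega$, this component is $\T\times_{C_\omega}\Delta^{l-1}\simeq\T/C_\omega$. The space which gives $Y_n$ is equivalent to the discrete $C_n$-set $(B\times\Pi)^n$. Its orbits correspond, by concatenation, to the same cyclic words, and the stabiliser of the orbit $\omega$ is $C_\omega$. So the map is a disjoint union of $\T$-maps $\T/C_\omega\to\T/C_\omega$, and every such map is an equivalence.
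\end{proof}

\begin{prop}\label{prop:TRTC}
There is a natural equivalence $\Sigma\TR_S(R;M)\simeq\TC_S(X^\infty)$, compatible with restriction in $S$.
\end{prop}

\begin{proof}
For a spectrum $Z$ with $\T$-action, the norm map of the circle $\T/C_n$ gives a natural transfer
\[
t_n\colon\Sigma Z^{hC_n}\longrightarrow\Sigma(Z^{hC_n})_{h(\T/C_n)}\longrightarrow Z^{h\T}.
\]
Identifying $\T/C_p$ with $\T$ as usual, we obtain composites
\begin{gather*}
\Sigma Y_n^{hC_n}\xrightarrow{\ j_n\ }\Sigma X^\infty(n)^{hC_n}\xrightarrow{\ t_n\ }X^\infty(n)^{h\T},\\
\Sigma(Y_{pn}^{tC_p})^{hC_n}\xrightarrow{\ j_{pn}\ }\Sigma(X^\infty(pn)^{tC_p})^{hC_n}\xrightarrow{\ t_n\ }(X^\infty(pn)^{tC_p})^{h\T}.
\end{gather*}
They commute with $\varphi$ because $t_n$ is natural. They commute with $\can$ because $t_{pn}$ for $Z$ is $t_n$ for $Z^{hC_p}$, and $t_n$ is natural for the map $Z^{hC_p}\to Z^{tC_p}$. Hence they define a map from the suspension of \eqref{eq:TR} to \eqref{eq:TC}.

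As a spectrum with $C_n$-action, $\Ind_nY$ is a finite colimit of copies of $Y$, indexed by the circle $\T/C_n$. For $C\subset C_n$ it follows that $(\Ind_nY)^{hC}$ and $(\Ind_nY)^{tC}$ are induced from $Y^{hC}$ and $Y^{tC}$ along $C_n/C\subset\T/C$. Taking $C=C_n$ we find $(\Ind_nY)^{hC_n}\simeq(\T/C_n)_+\wedge Y^{hC_n}$. The norm is an equivalence on this spectrum, so $t_n$ restricts to an equivalence $\Sigma Y^{hC_n}\simeq(\Ind_nY)^{h\T}$. By Lemma \ref{lem:ind} the first composite is thus an equivalence. Taking $C=C_p\subset C_{pn}$ we find $X^\infty(pn)^{tC_p}\simeq\Ind_n(Y_{pn}^{tC_p})$, so the second composite is an equivalence as well.

The remaining factors of \eqref{eq:TC} are indexed by the pairs $(p,n)$ with $p\nmid n$. They vanish, because $C_p$ then acts freely on $\T/C_n$ and so $(\Ind_nY_n)^{tC_p}=0$.
\end{proof}

We write $\Kt(T_m[U])$ for the fibre of $K(T_m[U])\to K(T_0[U])$, and we set
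\[
K^m_S(R;M)=\cofib\Big(\colim_{U\in\cO_S}\Kt(T_m[U])\longrightarrow\Kt(T_m)\Big).
\]

\begin{proof}[Proof of Theorem \ref{thmC}]
The Dundas--Goodwillie--McCarthy theorem \cite[Theorem 7.0.0.2]{DGM} states that the cyclotomic trace from relative $K$-theory to relative $\TC$ is an equivalence for every map of connective ring spectra which is surjective on $\pi_0$ with nilpotent kernel. The trace is natural for spectral categories and Morita invariant \cite{BGT}. For $m<\infty$ the functor $T_m[U]\to T_0[U]$ is Morita equivalent to such a map of ring spectra, since $U$ is finite. Together with Lemma \ref{lem:TC}(ii) this gives $\Kt(T_m[U])\simeq\TC_\N(X^m_U)$, naturally in $U$, $m$ and $(R;M)$.

Let $X'=\colim_{U\in\cO_S}X^m_U$. By Lemma \ref{lem:cover}, $X'(n)$ is zero for $n\in S$ and is $X^m(n)$ otherwise. Thus $X'$ is a weighted cyclotomic spectrum with $\TC_S(X')=0$, and \eqref{eq:TC} shows that
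\[
\TC_\N(X')\longrightarrow\TC_\N(X^m)\longrightarrow\TC_S(X^m)
\]
is a fibre sequence. By Lemma \ref{lem:TC}(iii) its first term is $\colim_U\Kt(T_m[U])$. Therefore
\begin{equation}\label{eq:KTC}
K^m_S(R;M)\simeq\TC_S(X^m).
\end{equation}
The map $X^\infty(n)\to X^m(n)$ is an equivalence for $n\leq m$. So each factor of \eqref{eq:TC} is eventually constant in $m$, and $\TC_S(X^\infty)\simeq\lim_m\TC_S(X^m)$. If $S$ is finite, this tower is constant for $m\geq\max S$. Proposition \ref{prop:TRTC} now gives $\Sigma\TR_S(R;M)\simeq\lim_mK^m_S(R;M)$, which is the suspension of the asserted equivalence. For $S'\subset S$ we have $\cO_S\subset\cO_{S'}$, and each step is compatible with this inclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose first that $(R;M)$ is discrete and that $M$ is flat as a right module. Then $T_m[U]$ is discrete. It is the full subcategory of $\cB^m_U$ on the objects with $r=1$ for which one $e_u$ equals $1$. These objects generate $\cB^m_U$ under sums and retracts. Moreover $\cB^m_U$ is idempotent complete, since every idempotent is conjugate to its constant term. Hence $\Kt(\cB^m_U)\simeq\Kt(T_m[U])$, naturally in all the variables.

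The classifying space of a free product of groups is the wedge of their classifying spaces. So $B\G^m_S(R;M)$ is the Bousfield--Kan formula for the pointed homotopy colimit of $BG$ over $\cJ_S$. We compute it by first taking the homotopy colimit along the fibres of $\cJ_S\to\cO_S$. By Theorem \ref{thmB},
\[
B\G^m_S(R;M)\simeq\hocolim_{U\in\cO_S}\Omega^\infty\Kt(T_m[U])\simeq\Omega^\infty\colim_{U\in\cO_S}\Kt(T_m[U]).
\]
For the second equivalence, note that $\cO_S$ has finite coproducts and is therefore sifted, and that $\Omega^\infty$ preserves sifted colimits of connective spectra \cite[Proposition 1.4.3.9]{HA}. The same argument for $\cO$, which has a terminal object, gives compatibly $B\G^m(R;M)\simeq\Omega^\infty\Kt(T_m)$.

Now let $(R;M)$ be any discrete bimodule and $(R_\bullet;M_\bullet)$ a flat resolution. We apply the above in each simplicial degree and realise, using once more that $\Omega^\infty$ preserves sifted colimits. For a simplicial subgroup $\mathbb H\subset\G$, the homotopy fibre of $B\mathbb H\to B\G$ is $\G/\mathbb H$. Thus
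\[
\W^m_S(R;M)\simeq\Omega^\infty\Sigma^{-1}|K^m_S(R_\bullet;M_\bullet)|\simeq\Omega^\infty\Sigma^{-1}K^m_S(R;M).
\]
The last step follows from \eqref{eq:KTC} and Lemma \ref{lem:TC}(iii), since $X^m(n)$ commutes with realisations of bimodules.

Finally, $\G^{m+1}\to\G^m$ is surjective. So $\W^{m+1}_S\to\W^m_S$ has the form $\G/\mathbb H\to\G/\mathbb H'$ for simplicial subgroups $\mathbb H\subset\mathbb H'$, and it is a Kan fibration between Kan complexes. Hence $\W_S$ is the homotopy limit of the $\W^m_S$, and Theorem \ref{thmC} concludes the proof.
\end{proof}

\subsection{The components of TR for finite truncation sets}\label{sec:finite}

The projections to the $Y_n$ induce monoidal maps
\[
\overline w_n\colon\pi_0\TR_S(R;M)\longrightarrow(\pi_0Y_n)^{C_n}=((\pi_0M)^{\circledcirc n})^{C_n},\qquad n\in S.
\]

\begin{prop}\label{prop:finite}
For finite $S$ there is a unique natural isomorphism $I\colon W_S(\pi_0R;\pi_0M)\to\pi_0\TR_S(R;M)$ with $\overline w_nI=w_n$ for all $n\in S$. It is monoidal and compatible with restriction in $S$. For $S=\langle p^n\rangle$ it is the isomorphism \eqref{eq:DKNP}.
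\end{prop}

\begin{proof}
Let $m\geq\max S$. The spectra $\Kt(T_m[U])$ are $1$-connective, so by Theorem \ref{thmC} the group $\pi_0\TR_S(R;M)$ is the cokernel of
\[
\bigoplus_{U\in\cO_S}\Kt_1(T_m[U])\longrightarrow\Kt_1(T_m).
\]
The group $K_1$ of a connective ring spectrum depends only on $\pi_0$. We may therefore take $(R;M)$ to be discrete, and the tensor powers to be underived.

For an ideal $J$ in the radical of a ring $A$, the group $K_1(A,J)$ is the quotient of $1+J$ by the subgroup generated by the elements $(1-fg)(1-gf)^{-1}$ with $f\in A$ and $g\in J$. This is due to Vaserstein and Swan, see \cite[Theorem 1.15]{Oliver}, and it describes $\Kt_1(T_m)$. By row reduction, $\Kt_1(T_m[U])$ is generated by automorphisms with constant term $1$ of the objects $u\in U$. These are polynomials in $t^d$, where $d$ is the cardinality of the orbit of $u$. Hence $\pi_0\TR_S(R;M)$ is the quotient of $\widehat S(R;M)$ by the subgroup generated by
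\begin{enumerate}[label=(\alph*)]
\item the series which are congruent to $1$ modulo $t^{m+1}$,
\item the series in $t^d$, for $d\notin S$,
\item the series $(1-fg)(1-gf)^{-1}$, where $g$ has no constant term.
\end{enumerate}
This quotient is abelian and discrete, and it satisfies the defining relations of $W_S(R;M)$. Conversely, a series of type (a) or (b) is a convergent product of factors $1-x_1\otimes\dots\otimes x_nt^n$ with $n\notin S$, so it vanishes in $W_S(R;M)$. A series of type (c) lifts to a series of the same type over a free bimodule, where it vanishes in $W_S$ by (W2) and (W3). We obtain a natural isomorphism $\theta\colon W_S\to\pi_0\TR_S$.

We claim that $\overline w_n\theta=c_nw_n$ for a sign $c_n$. Put $\Lambda_d=(\cyc{d})_{C_d}\otimes\Q$, and identify it with $(\cyc{d})^{C_d}\otimes\Q$ by the transfer. Filter $W_S$ by powers of $t$. The $d$-th graded piece is zero for $d\notin S$. For $d\in S$ it is a quotient of $(\cyc{d})_{C_d}$ by (c), and $w_d$ induces the transfer on it by (W1). So the ghost maps give an isomorphism $W_S\otimes\Q\cong\prod_{d\in S}\Lambda_d$. Rationally we can therefore write $\overline w_n\theta=\sum_d\nu_dw_d$ with natural linear maps $\nu_d\colon\Lambda_d\to\Lambda_n$. Naturality for multiplication by $2$ on $M$ shows that $\nu_d=0$ for $d\neq n$.

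The map $\nu_n$ is determined by its value on $x_1\otimes\dots\otimes x_n$ for the bimodule $(\Z;\Z x_1\oplus\dots\oplus\Z x_n)$. Rescaling the $x_i$ shows that this value is multilinear, so it is a linear combination of the cyclic orderings of the $x_i$. Given such an ordering, map to the bimodule over the ring $\Z^n$ spanned by the arrows of an oriented $n$-gon, labelled by the $x_i$ in that order. The given ordering survives in $\Lambda_n$, and all the others map to zero. By naturality only the standard ordering can occur, and so $\nu_n$ is multiplication by a scalar $c_n$. Evaluating on $1-t\in W_S(\Z;\Z)$ shows that $c_n$ is an integer. The identity $\overline w_n\theta=c_nw_n$ then holds integrally for free bimodules, and hence for all bimodules by surjectivity. As $\theta$ is onto and $\overline w_n(1)=1$, we get $c_n=\pm1$.

It follows that the $\overline w_n$ are jointly injective whenever the $w_n$ are. The element $\epsilon=\theta(1-t)$ of the ring $\pi_0\TR_S(\Sph;\Sph)$ has ghost components $c_n$, so $\epsilon^2=1$. This ring acts naturally on $\pi_0\TR_S(R;M)$, and $I=\epsilon\cdot\theta$ is an isomorphism with $\overline w_nI=w_n$.

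Every element of $W_S$ lifts to a free bimodule, and (W3) applies to free bimodules and to their tensor products. Uniqueness, monoidality and compatibility with restriction can thus be checked on ghost components, where they are clear. The isomorphism \eqref{eq:DKNP} commutes with the ghost maps by its construction in \cite{DKNP2}, so it agrees with $I$.
\end{proof}

\begin{example}
Let $S=\{1,\dots,m\}$. The generators found in the proof show that $\Kt_1(T_m[U])=0$ for all $U\in\cO_S$. Since $\Kt(T_m[U])$ is the sum of the contributions of the orbits of $U$, Theorem \ref{thmC} gives $W_S(\pi_0R;\pi_0M)\cong\Kt_1(T_m)$ and an exact sequence
\[
\bigoplus_{d>m}\Kt_2(T_m[\Z/d])\longrightarrow\Kt_2(T_m)\longrightarrow\pi_1\TR_S(R;M)\longrightarrow0 .
\]
\end{example}

\subsection{The components of TR for infinite truncation sets}\label{sec:infinite}

Our counterexample imitates the classical fact that the derived $p$-completion of $\bigoplus_j\Z/p^j$ is not separated. For $q\geq2$, let $L_q$ be the Leavitt ring with generators $x_0,\dots,x_q,y_0,\dots,y_q$ and relations
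\[
y_ix_j=\delta_{ij},\qquad\textstyle\sum_ix_iy_i=1 .
\]
It is $\Z$-graded by $|x_i|=1$ and $|y_i|=-1$. By the diamond lemma it is free as an abelian group, on the monomials $x_{i_1}\cdots x_{i_k}y_{j_1}\cdots y_{j_l}$ which do not contain $x_qy_q$. The calculation of Hochschild homology in the next proof is well known over a field, see \cite{AC}.

\begin{lemma}\label{lem:Leavitt}
For every prime $p$, the cyclotomic spectrum $\THH(\F_p)/q$ is a retract of $\THH(L_q/p)$.
\end{lemma}

\begin{proof}
Put $L=L_q$. The relations say that the row $(x_i)$ is invertible, with inverse the column $(y_i)$. An invertible matrix stays invertible when it is lifted to a square-zero extension, so a derivation on $L$ is freely determined by its values on the $x_i$. Hence the kernel of the multiplication $L\otimes L\to L$ is the free bimodule on the elements $x_i\otimes1-1\otimes x_i$. The Hochschild homology $\HH(L)$ is then computed by the complex
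\[
L^{q+1}\longrightarrow L,\qquad(z_i)\longmapsto\textstyle\sum_i(x_iz_i-z_ix_i).
\]
Let $(0)$ denote the part of weight zero. Substituting $z_i=y_iz$ identifies the weight zero part of this complex with the endomorphism $1-\psi$ of $L(0)$, where $\psi(z)=\sum_iy_izx_i$. The map $\psi$ shortens every non-constant monomial or sends it to zero, and $\psi(1)=q+1$. So $1-\psi$ is bijective on $L(0)/\Z$, and it is multiplication by $-q$ on $\Z$. Thus $\HH(L)(0)$ is the group $\Z/q$ in degree zero, generated by $1$.

Since $L\cong L^{q+1}$ as modules, $q[L]=0$ in $K_0(L)$. By the cyclotomic trace, the unit map $\Sph\to\THH(L)$ extends to a map of cyclotomic spectra $\Sph/q\to\THH(L)$. By the previous paragraph the induced map $H\Z\wedge\Sph/q\to\HH(L)(0)$ is an equivalence. The Frobenius multiplies weights by a prime, so $\THH(L/p)(0)$ is a cyclotomic summand of $\THH(L/p)$. Consider the composite
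\[
\THH(\F_p)\wedge\Sph/q\longrightarrow\THH(L/p)\longrightarrow\THH(L/p)(0)
\]
of maps of connective cyclotomic $\THH(\F_p)$-modules. Its base change along $\THH(\F_p)\to H\F_p$ is the reduction modulo $p$ of the equivalence just found. This base change is conservative on connective modules, so the composite is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
The exact sequence is the Milnor sequence of $\TR_S=\lim_N\TR_{S_N}$, combined with Proposition \ref{prop:finite} and the identity $W_S=\lim_NW_{S_N}$. That proposition also gives the claim for finite $S$.

Let $S$ be infinite. Being closed under divisors, it contains infinitely many prime powers $q=p^j$ with $j\geq1$. Let $R$ be obtained by adjoining a unit to the direct sum of the rings $L_q/p$ over these $q$. It is countable, and therefore so are the homotopy groups of $\THH(R)$ and of its homotopy orbits. By Lemmas \ref{lem:TC}(i) and \ref{lem:ind} and Proposition \ref{prop:TRTC}, the groups $\pi_1\TR_{S_N}(R;R)$ are countable. By a theorem of Gray \cite{Gray}, a tower of countable abelian groups with vanishing $\lim^1$ satisfies the Mittag-Leffler condition. It thus suffices to show that the image of
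\[
\pi_1\TR_{S_N}(R;R)\longrightarrow\pi_1\THH(R)
\]
is strictly smaller for $N=q$ than for $N=q-1$, for every prime power $q=p^j$ as above.

The ring $L_q/p$ is a direct factor of $R$, and $\THH$ preserves finite products of rings. By Lemma \ref{lem:Leavitt} the tower $E_N=\TR_{S_N}(\F_p;\F_p)/q$ is therefore a retract of the tower $\TR_{S_N}(R;R)$, and it is enough to prove the claim for $E_N$. The group $\pi_1E_N$ surjects naturally onto the $q$-torsion of $W_{S_N}(\F_p)$. For $N=1$ this surjection is an isomorphism onto $\F_p$, since $\pi_1\THH(\F_p)=0$. By the $p$-typical decomposition of the Witt vectors, $W_{S_N}(\F_p)\to\F_p$ is the projection onto a direct factor $\Z/p^s$ followed by reduction, where $s$ is the number of powers $1,p,p^2,\dots$ in $S_N$. For $N=q-1$ we have $s=j$, and the $q$-torsion surjects onto $\F_p$. For $N=q$ we have $s=j+1$, and the $q$-torsion maps to zero.
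\end{proof}

\begin{rem}
The $\lim^1$ term vanishes if all the Verschiebung maps $((\pi_0M)^{\circledcirc N})_{C_N}\to\pi_0\TR_{S_N}(R;M)$, for $N\in S$, are injective, since the tower of fundamental groups is then surjective. This is the case when $M=R$ is a commutative ring. That injectivity can fail for non-commutative rings is the subject of the correction to \cite{H97}.
\end{rem}

\appendix
\section{Scorichenko's theorem}\label{app}

We work in the $\infty$-category of functors from $\cZ^{op}$ to the derived category of $\F$, with the pointwise tensor product. Such a functor is \emph{reduced} if it vanishes at the zero object. The following is Pirashvili's vanishing lemma.

\begin{lemma}\label{lem:Pir}
If the $(d+1)$-st cross effect of $F$ vanishes and $D_0,\dots,D_d$ are reduced, then $(D_0\otimes\dots\otimes D_d)\otimes^{\mathbb L}_\cZ F=0$.
\end{lemma}

\begin{proof}
Write $\F[\cZ(-,z)]=\F\oplus\overline P_z$ with $\overline P_z$ reduced. The $\overline P_z$ generate the reduced functors under colimits and shifts, so we may assume that $D_i=\overline P_{z_i}$. Applying $-\otimes^{\mathbb L}_\cZ F$ to the decomposition $\F[\cZ(-,\bigoplus_iz_i)]=\bigotimes_i(\F\oplus\overline P_{z_i})$ gives the decomposition of $F(\bigoplus_iz_i)$ into cross effects. The summand $\bigotimes_i\overline P_{z_i}$ corresponds to the $(d+1)$-st one.
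\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Sco}]
For $\cC=\cN$ or $\Tw(\cA)$, the homology $H_*(\cC;F)$ is that of $D_\cC\otimes^{\mathbb L}_\cZ F$, where $D_\cC(z)$ is the complex of $\F$-chains on the comma category $z\downarrow\cC$. Let $z=(P,Q)$. The category $z\downarrow\Tw(\cA)$ is the disjoint union of the contractible categories $a\downarrow\Tw(\cA)$ for $a\in\cA(P,Q)$. So $B=D_{\Tw(\cA)}$ is the group algebra functor $z\mapsto\F[\cA(P,Q)]$.

The objects of $z\downarrow\cN$ are the diagrams $\xi=(P\xrightarrow{f}E\xrightarrow{g}Q)$. A morphism $\xi\to\xi'$ is a pair $i\colon E\to E'$, $r\colon E'\to E$ with $ri=1$, $if=f'$ and $gr=g'$. This category is symmetric monoidal under the direct sum of the middle terms, naturally in $z$. Thus $A=D_\cN$ is a commutative algebra. The comparison map $A\to B$ is the map of augmented algebras induced by $c(\xi)=gf$.

For $a\in\cA(P,Q)$, let $s(a)$ be the object $P\to P\oplus Q\to Q$ with maps $x\mapsto(x,0)$ and $(x,y)\mapsto ax+y$. Put $h=s(0)$. Then $cs(a)=a$, and the formulas
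\[
i(x,y)=(fx,x,y),\qquad r(e,x,y)=(x,\ y+ge-gfx)
\]
define a morphism $sc(\xi)\to\xi\oplus h$ which is natural in $\xi$. Hence $c_*\colon H_*A(z)\to B(z)$ is surjective, it sends $h$ to $1$, and its kernel is annihilated by $h$. In other words $B(z)\simeq A(z)[h^{-1}]$. The augmentation also sends $h$ to $1$, so $\F\otimes_AB\simeq\F$. The cofibre $D$ of $A\to B$ therefore satisfies $\F\otimes_AD=0$.

Let $\overline A$ be the fibre of the augmentation $A\to\F$. It is reduced, because $0\downarrow\cN=\cN$ is contractible. We have shown that $D\simeq\overline A\otimes_AD$, and by iteration
\[
D\simeq\overline A\otimes_A\dots\otimes_A\overline A\otimes_AD
\]
with $d+1$ factors $\overline A$, for any $d$. Computing these relative tensor products by bar constructions exhibits $D$ as a colimit of pointwise tensor products of $d+1$ reduced functors. For $d$ large, Lemma \ref{lem:Pir} gives $D\otimes^{\mathbb L}_\cZ F=0$.
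\end{proof}

\phantomsection\end{document}
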